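\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\one{{\bf 1}}

\begin{document}

\title{A short proof of the Markov limit theorem\\ for high-contrast periodic random jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piatnitski and Zhizhina proved that a diffusively rescaled jump process in a high-contrast periodic medium, taken together with its position in the cell, converges to a two-component Markov process. We give a short proof of their theorem, covering both the uniform convergence of the semigroups and the convergence in the path space. After conjugation by a plane wave in harmonic coordinates, the limit generator comes from two operations on the resolvent equation: multiplying by $\eps^2$ and averaging over the fast phase. No second-order correctors are needed, and a finite second moment of the jump kernel suffices.
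\end{abstract}

\section*{Introduction}

This note concerns a jump process in $\R^d$, $d\ge1$, in a periodic medium with a fast and a slow phase. Jumps within the fast phase have rates of order one, and all other jumps have rates of order $\eps^2$. Let $X_\eps(t)$ be the diffusive rescaling of the process. Attach to it a label $k_\eps$, equal to $\star$ in the fast phase and to the position in the cell in the slow phase. The main result of Piatnitski and Zhizhina \cite[Theorems 1 and 2]{PZ} is that this pair has a Markov limit $(X(t),k(t))$. The label $k(t)$ is a jump process in its own right, and $X(t)$ is a Brownian motion whose clock runs only while $k(t)=\star$.

The proof in \cite{PZ} builds perturbed test functions from three correctors. The first defines the effective matrix. The other two, of order $\eps^2$, cancel the oscillations produced by the fast and by the slow jumps. Each corrector is found in $L^2$, shown to be bounded by a quoted regularity theorem, and then shown to be continuous. The generator is expanded on each phase under a third moment assumption, and the proof ends with an approximation theorem for semigroups on a core.

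We keep only the first corrector, which is needed to state the result, and put it into the phase of a plane wave. This reduces the problem to a bounded operator on the torus. We then examine the exact solution of its resolvent equation, which is bounded by the maximum principle. Multiplying the equation by $\eps^2$ shows that the solution is almost constant on the fast phase. Averaging the equation over that phase gives the limit equation. The oscillating terms are thus averaged and never have to be cancelled, so the other two correctors disappear. The regularity theorem is not needed either, since we solve the cell problem directly in bounded functions. The argument uses only the second moment of the kernel. That this moment is enough is remarked in \cite{PZ}, but not proved there.

High-contrast (double porosity) homogenization goes back to \cite{ADH}. Markov limits with an extra component were obtained for lattice walks in \cite{JSP} and for diffusions in \cite{PPZ}. Convolution-type operators without contrast were homogenized in \cite{SIMA}, and by Floquet--Bloch methods in \cite{PSSZ}.

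The work closest in method is that of Cherdantsev, Piatnitski and Vel\v ci\'c \cite[Section 2.3]{CPV}, who adapt the approach of \cite{CKS}. For symmetric rates with a finite second moment they prove an $L^2$ counterpart of Lemma~\ref{Lres} below, which is moreover uniform over all quasimomenta. The theorem of \cite{PZ} requires the supremum norm and allows non-symmetric slow rates.

The devices we combine are classical: Bloch waves (see \cite{CV}), harmonic coordinates \cite{Ko}, Tartar's idea of moving the operator onto a corrected test function \cite{MT}, and the Trotter--Kato passage from resolvents to semigroups \cite[Ch.~1]{EK}. The model and the limit process are those of \cite{PZ}, and so is the step from semigroups to paths.

Section~\ref{s1} lists the assumptions. Section~\ref{s2} proves the convergence of the semigroups, and Section~\ref{s3} that of the processes. In Section~\ref{s4} we deduce the $L^2$ convergence theorem of \cite{PZ} as well. The cell problem is solved in the Appendix.

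\section{Problem setup}\label{s1}

Let $a$ be a Borel function on $\R^d$ such that, for some $c,r_0>0$,
\begin{equation}\label{a}
a(z)=a(-z)\ge0,\qquad \int_{\R^d}(1+|z|^2)\,a(z)\,dz<\infty,\qquad a(z)\ge c\ \text{ for }|z|\le r_0 .
\end{equation}
Let $G$ and $Y$ be disjoint non-empty open subsets of $\mathbb T^d=\R^d/\mathbb Z^d$ with $\mathbb T^d=\overline G\cup Y$. Functions on $\mathbb T^d$ are regarded as periodic functions on $\R^d$, and $\sharp$ denotes the periodic extension of a set. The fast phase $Y^\sharp$ is assumed to be connected through $a$:
\begin{equation}\label{conn}
\begin{array}{c}
\text{any two points of $Y^\sharp$ are joined by a finite chain in $Y^\sharp$}\\
\text{whose steps belong to $\operatorname{supp}a$.}
\end{array}
\end{equation}
Here $\operatorname{supp}a$ is the support of the measure $a(z)\,dz$. Given $w\in C(\mathbb T^d\times\mathbb T^d)$, $w\ge0$, put
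\[
\Lambda^0(\xi,\eta)=\one_{Y^\sharp}(\xi)\one_{Y^\sharp}(\eta),\qquad v=(1-\Lambda^0)\,w .
\]
The process $X_\eps(t)$, $0<\eps\le1$, is the jump process with the bounded generator
\begin{equation}\label{Aeps}
A_\eps f(x)=\frac1{\eps^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\,(\Lambda^0+\eps^2v)\Big(\frac x\eps,\frac y\eps\Big)\big(f(y)-f(x)\big)\,dy .
\end{equation}
Its transition semigroup $T_\eps(t)=e^{tA_\eps}$ acts by contractions on bounded complex Borel functions. We write $\|\cdot\|$ for the supremum norm and the associated operator norm.

\begin{remark}
In \cite{PZ} it is also assumed that $a$ is bounded and has a third moment, that $G$ and $Y$ are Lipschitz, and that $\inf w>0$. Connectedness is expressed there by the positivity of $a$ at the steps of the chain. This implies \eqref{conn} once $a$ is set to zero off its support, which changes it only on a null set. Some such convention is necessary. For $Y=(0,\frac14)\subset\mathbb T^1$ and $a=\one_{[-1/4,1/4]}+\one_{\{\pm1\}}$, steps of length one never occur and there is no diffusion in the limit.
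\end{remark}

\section{Convergence of the semigroups in $C_0(E)$}\label{s2}

We first describe the limit. Let $G^\star=\overline G\cup\{\star\}$, where $\star$ is an isolated point, and let $E=\R^d\times G^\star$. Put $k_\eps(x)=\star$ for $x\in\eps Y^\sharp$ and $k_\eps(x)=x/\eps \bmod\mathbb Z^d$ otherwise. For a function $F$ on $E$ set
\[
\pi_\eps F(x)=F(x,k_\eps(x)).
\]

Let $\cB$ be the Banach space of bounded periodic Borel functions. The projection $P$ on $\cB$ replaces a function on $Y$ by its mean over $Y$ and leaves it unchanged on $\overline G$. We identify $P\cB$ with the bounded Borel functions on $G^\star$, so that $u(k_\eps(x))=u(x/\eps)$ for $u\in P\cB$. The fast and slow jumps are described by
\begin{equation}\label{BV}
\begin{aligned}
Bu(\xi)&=\int_{\R^d}a(\xi-\eta)\,\Lambda^0(\xi,\eta)\big(u(\eta)-u(\xi)\big)\,d\eta,\\
Vu(\xi)&=\int_{\R^d}a(\xi-\eta)\,v(\xi,\eta)\big(u(\eta)-u(\xi)\big)\,d\eta .
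\end{aligned}
\end{equation}
We abbreviate $\delta u(\xi,\eta)=u(\eta)-u(\xi)$. If $\Phi(\xi+n,\eta+n)=\Phi(\xi,\eta)$ for all $n\in\mathbb Z^d$, put
\[
\langle\Phi\rangle=\frac1{|Y|}\int_Y\int_{Y^\sharp}a(\xi-\eta)\,\Phi(\xi,\eta)\,d\eta\,d\xi
=\frac1{|Y|}\sum_{n\in\mathbb Z^d}\int_Y\int_Y a(\xi-\eta-n)\,\Phi(\xi,\eta+n)\,d\eta\,d\xi ,
\]
with $Y$ viewed as a subset of $[0,1)^d$. Since $a$ is even, the substitution $(\xi,\eta,n)\mapsto(\eta,\xi,-n)$ gives
\begin{equation}\label{sym}
\langle\Phi(\xi,\eta)\rangle=\langle\Phi(\eta,\xi)\rangle .
\end{equation}

\begin{proposition}\label{P}
{\rm(i)} There is a constant $C$ such that $\|u-Pu\|\le C\|Bu\|$ for all $u\in\cB$.

{\rm(ii)} There is a real vector function $\varphi\in\cB^d$ such that $\chi(\xi)=\xi+\varphi(\xi)$ satisfies $B\chi=0$.

{\rm(iii)} The matrix $\Theta=\frac12\langle\delta\chi\otimes\delta\chi\rangle$ is positive definite.
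\end{proposition}

The proof, an application of the Fredholm alternative, is in the Appendix. We use (ii) in the form
\begin{equation}\label{harm}
\langle u(\xi)\,\delta\chi\rangle=0\qquad\text{for all }u\in\cB .
\end{equation}
In particular, \eqref{sym} and \eqref{harm} give $\langle\delta\varphi\otimes\delta\chi\rangle=0$. Hence
\[
\Theta=\big\langle\tfrac12(\xi-\eta)\otimes(\xi-\eta)-(\xi-\eta)\otimes\varphi(\eta)\big\rangle ,
\]
which is the formula for the effective matrix in \cite{PZ}.

The limit generator is defined on the Schwartz space $D=\mathcal S(\R^d;C(G^\star))$ by
\begin{equation}\label{L}
LF=\one_{\{k=\star\}}\,\Theta\cdot\nabla\nabla F+L_GF,\qquad L_G=PV|_{P\cB},
\end{equation}
where $\nabla$ acts in $x$ and $L_G$ acts in $k$. With $\tilde a(\xi)=\sum_na(\xi+n)$ and $\xi\in\overline G$, this means
\begin{align*}
L_Gu(\star)&=\int_{\overline G}\Big(\frac1{|Y|}\int_Y\tilde a(\eta-\xi')\,v(\eta,\xi')\,d\eta\Big)\big(u(\xi')-u(\star)\big)\,d\xi',\\
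L_Gu(\xi)&=\int_{\overline G}\tilde a(\xi-\xi')\,v(\xi,\xi')\big(u(\xi')-u(\xi)\big)\,d\xi'
+\big(u(\star)-u(\xi)\big)\int_Y\tilde a(\xi-\eta)\,v(\xi,\eta)\,d\eta .
\end{align*}
Thus $L$ is the limit operator of \cite{PZ}.

\begin{lemma}\label{Lfel}
The closure of $L$ generates a Feller semigroup $T(t)$ on $C_0(E)$, that is, a strongly continuous, positive, conservative contraction semigroup.
\end{lemma}

\begin{proof}
The closure of the first term in \eqref{L} generates a Feller semigroup $S(t)$, namely the heat flow for $k=\star$ and the identity for $k\ne\star$. The operator $L_G$ preserves $C(G^\star)$, because $\xi\mapsto a(\xi-\cdot)\,w(\xi,\cdot)$ is continuous with values in $L^1(\R^d)$. For $\kappa>\|a\|_{L^1}\|w\|$ we have $L_G=\kappa(Q-1)$ with a Markov kernel $Q$. By the bounded perturbation theorem \cite[Section 3.1]{Pa}, the closure of $L$ generates the strongly continuous semigroup
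\[
T(t)=e^{-\kappa t}\sum_{n\ge0}\kappa^n\int_{0<t_1<\dots<t_n<t}S(t_1)\,Q\,S(t_2-t_1)\cdots Q\,S(t-t_n)\,dt_1\cdots dt_n .
\]
This is a mixture of Markov kernels with total weight one.
\end{proof}

\begin{theorem}\label{T1}
For every $F\in C_0(E)$ and $t_0>0$,
\[
\sup_{0\le t\le t_0}\|T_\eps(t)\pi_\eps F-\pi_\eps T(t)F\|\to0\qquad\text{as }\eps\to0 .
\]
\end{theorem}

This contains Theorem 1 of \cite{PZ}, where $\R^d$ is identified with the graph of $k_\eps$.

\begin{proof}
We begin with a single frequency $p\in\R^d$, $|p|\le N$. Constants, including those in $O(\cdot)$, depend only on $N$ and the medium, and all errors are measured in $\|\cdot\|$. Set
\[
\omega=\omega(\eps)=\int_{\R^d}a(z)\,(1+|z|)^2\min\{1,\eps(1+|z|)\}\,dz .
\]
Then $\eps=O(\omega)$, and $\omega\to0$ by dominated convergence.

For $u\in\cB$ put
\begin{equation}\label{U}
Uu(x)=e^{i\eps p\cdot\chi(x/\eps)}\,u(x/\eps)=e^{ip\cdot x}\,u(x/\eps)+O(\eps\|u\|).
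\end{equation}
Let $s(\xi,\eta)=p\cdot\delta\chi(\xi,\eta)$. Substituting \eqref{U} into \eqref{Aeps} gives
\[
A_\eps U=UM,\qquad M=\eps^{-2}B_\eps+V_\eps ,
\]
where $B_\eps$ and $V_\eps$ are the operators \eqref{BV} on $\cB$ with $u(\eta)$ replaced by $e^{i\eps s(\xi,\eta)}u(\eta)$. Since $|s|\le C(1+|\xi-\eta|)$,
\begin{equation}\label{close}
B_\eps=B+O(\eps),\qquad V_\eps=V+O(\eps).
\end{equation}
The map $U$ is an isometry and $T_\eps(t)U=Ue^{tM}$. Therefore $e^{tM}$ and $(1-M)^{-1}=\int_0^\infty e^{-t}e^{tM}dt$ are contractions.

On functions $e^{ip\cdot x}u(k)$ the expression \eqref{L} acts through the bounded operator
\[
L_p=L_G-(\Theta p\cdot p)\,\one_{\{k=\star\}}\qquad\text{on }P\cB .
\]
It generates a jump process with killing, so $e^{tL_p}$ and $(1-L_p)^{-1}$ are contractions too. The main step is to compare the two resolvents.

\begin{lemma}\label{Lres}
$(1-M)^{-1}=(1-L_p)^{-1}P+O(\omega)$ as operators on $\cB$.
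\end{lemma}

\begin{proof}
Let $\|f\|\le1$ and $u=(1-M)^{-1}f$. Then $\|u\|\le1$ and
\begin{equation}\label{res}
u-\eps^{-2}B_\eps u-V_\eps u=f .
\end{equation}

First multiply \eqref{res} by $\eps^2$. By \eqref{close} we get $Bu=O(\eps)$, and Proposition~\ref{P}(i) yields
\begin{equation}\label{flat}
u=Pu+O(\eps).
\end{equation}

Now apply $P$ to \eqref{res}. By \eqref{close} and \eqref{flat}, $PV_\eps u=L_GPu+O(\eps)$. The function $\eps^{-2}PB_\eps u$ vanishes on $\overline G$, and its value at $\star$ is
\begin{align*}
\eps^{-2}\big\langle e^{i\eps s}u(\eta)-u(\xi)\big\rangle
&=\eps^{-2}\big\langle(e^{-i\eps s}-1+i\eps s)\,u(\xi)\big\rangle\\
&=-\tfrac12\big\langle s^2u(\xi)\big\rangle+O(\omega)
=-(\Theta p\cdot p)\,(Pu)(\star)+O(\omega).
\end{align*}
In the first equality we exchanged $\xi$ and $\eta$ in the first term by \eqref{sym}, and added $i\eps\langle s\,u(\xi)\rangle$, which is zero by \eqref{harm}. The second follows from $|e^{-iy}-1+iy+\frac12y^2|\le y^2\min\{1,|y|\}$. The third follows from \eqref{flat} and $\frac12\langle s^2\rangle=\Theta p\cdot p$.

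Thus $(1-L_p)Pu=Pf+O(\omega)$. Apply $(1-L_p)^{-1}$ and use \eqref{flat} once more.
\end{proof}

To pass to the semigroups, let $J=(1-M)^{-1}(1-L_p):P\cB\to\cB$. By Lemma~\ref{Lres}, $J=1+O(\omega)$, and so $MJ-JL_p=(J-1)(1-L_p)=O(\omega)$. Hence
\[
e^{tM}J-Je^{tL_p}=\int_0^te^{rM}(MJ-JL_p)\,e^{(t-r)L_p}\,dr=O(t\omega),
\]
and $e^{tM}=e^{tL_p}+O((1+t)\omega)$ on $P\cB$. Applying $U$ and using \eqref{U}, we obtain
\begin{equation}\label{wave}
T_\eps(t)\big[e^{ip\cdot x}u(x/\eps)\big]=e^{ip\cdot x}\,(e^{tL_p}u)(x/\eps)+O\big((1+t)\,\omega\,\|u\|\big),\qquad u\in P\cB .
\end{equation}

It remains to superpose the waves. For $\rho\in C_c^\infty(\R^d)$ supported in $\{|p|\le N\}$ put
\begin{equation}\label{Ft}
F_t(x,k)=\int_{\R^d}\rho(p)\,e^{ip\cdot x}\,(e^{tL_p}u)(k)\,dp .
\end{equation}
Integrating \eqref{wave} against $\rho$ gives, by Fubini's theorem,
\begin{equation}\label{packet}
\|T_\eps(t)\pi_\eps F_0-\pi_\eps F_t\|\le C(1+t)\,\omega(\eps)\,\|\rho\|_{L^1}\|u\| .
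\end{equation}
Let $u\in C(G^\star)$. Then $p\mapsto\rho(p)e^{tL_p}u$ is a smooth compactly supported function with values in $C(G^\star)$. So $F_t\in D$ and $\partial_tF_t=LF_t$ in $C_0(E)$, whence $F_t=T(t)F_0$. Therefore \eqref{packet} proves the theorem for
\[
F_0(x,k)=u(k)\int_{\R^d}\rho(p)\,e^{ip\cdot x}\,dp .
\]
As $N$, $\rho$ and $u$ vary, these products span a dense subspace of $C_0(E)$. Since $T_\eps(t)$, $T(t)$ and $\pi_\eps$ are contractions, the theorem holds for every $F\in C_0(E)$.
\end{proof}

\begin{remark}
If $a$ has a third moment, then $\omega(\eps)=O(\eps)$, and the error in \eqref{packet} is of order $\eps$.
\end{remark}

\section{Invariance principle}\label{s3}

We turn to the paths of the extended process $\hat X_\eps(t)=\big(X_\eps(t),k_\eps(X_\eps(t))\big)$.

\begin{theorem}\label{T2}
For every probability measure $\nu$ on $E$ there is a Markov process $\mathcal X$ with semigroup $T(t)$, initial law $\nu$ and paths in $D_E[0,\infty)$. If the law of $\hat X_\eps(0)$ converges weakly to $\nu$, then $\hat X_\eps\Rightarrow\mathcal X$ in the Skorokhod topology of $D_E[0,\infty)$ as $\eps\to0$.
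\end{theorem}

\begin{proof}
As in \cite{PZ}, we use a general fact about Feller processes.

\medskip\noindent
{\bf Theorem} \cite[Ch.~4, Theorems 2.7 and 2.11]{EK}. {\sl Let $E$ be a locally compact separable metric space, $T(t)$ a Feller semigroup on $C_0(E)$, and $\nu$ a probability measure on $E$. Then there is a Markov process $\mathcal X$ with this semigroup, initial law $\nu$ and paths in $D_E[0,\infty)$.

Further, let $Z_n$ be Markov processes in metric spaces $E_n$, whose semigroups $T_n(t)$ on bounded Borel functions are given by transition functions. Let $\eta_n:E_n\to E$ be Borel maps such that $\eta_n(Z_n)$ has paths in $D_E[0,\infty)$. Suppose that $\eta_n(Z_n(0))$ converges in law to $\nu$ and that
\[
\|T_n(t)(F\circ\eta_n)-(T(t)F)\circ\eta_n\|\to0\qquad\text{for all }F\in C_0(E),\ t\ge0 .
\]
Then $\eta_n(Z_n)\Rightarrow\mathcal X$ in $D_E[0,\infty)$.}

\medskip
Given $\eps_n\to0$, take $E_n=\R^d$, $Z_n=X_{\eps_n}$ and $\eta_n(x)=(x,k_{\eps_n}(x))$. Each $Z_n$ has bounded jump rates, so the paths of $\eta_n(Z_n)$ are right-continuous step functions with finitely many jumps in finite time. The other hypotheses are supplied by Lemma~\ref{Lfel} and Theorem~\ref{T1}.
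\end{proof}

\section{Convergence of the semigroups in $L^2(E)$}\label{s4}

In this section $w\ge0$ is bounded, Borel and symmetric, but need not be continuous. Give $G^\star$ the Lebesgue measure on $\overline G$ and a unit mass at $\star$. By Young's inequality $L_G$ is bounded on $L^2(E)$, so $L$ generates a strongly continuous semigroup $T(t)$ there, again by bounded perturbation.

Following \cite{PZ}, we modify $\pi_\eps$ by a local average in the slow phase. Put $\pi'_\eps F(x)=F(x,\star)$ for $x\in\eps Y^\sharp$, and otherwise
\[
\pi'_\eps F(x)=\frac1{|G|}\int_GF\big(\eps[x/\eps]+\eps\zeta,\ k_\eps(x)\big)\,d\zeta .
\]
Here $[\cdot]$ is the integer part and $G$ is viewed as a subset of $[0,1)^d$. By Jensen's inequality, $\pi'_\eps:L^2(E)\to L^2(\R^d)$ has norm at most $|G|^{-1/2}$.

\begin{theorem}
For every $F\in L^2(E)$ and $t_0>0$,
\[
\sup_{0\le t\le t_0}\|T_\eps(t)\pi'_\eps F-\pi'_\eps T(t)F\|_{L^2(\R^d)}\to0\qquad\text{as }\eps\to0 .
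\]
\end{theorem}

\begin{proof}
The rates are symmetric, so $T_\eps(t)$ is a contraction in $L^1$ and in $L^2$. By density it suffices to treat the functions $F_0$ of \eqref{Ft} with $u\in P\cB$. As before, $T(t)F_0=F_t$. The functions $F_t$ and $\nabla F_t$ decay rapidly in $x$, uniformly in $k$ and $t\le t_0$. Hence $\|(\pi'_\eps-\pi_\eps)F_t\|_{L^2}\to0$, and $h=T_\eps(t)\pi_\eps F_0-\pi_\eps F_t$ stays bounded in $L^1$, both uniformly in $t\le t_0$. The continuity of $w$ was not used in deriving \eqref{packet}. Therefore $\|h\|_{L^2}^2\le\|h\|_{L^1}\|h\|\to0$ uniformly in $t\le t_0$.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{P}}

Put $Ku=a*(\one_{Y^\sharp}u)$ and $\alpha=K1$, so that $Bu=\one_{Y^\sharp}(Ku-\alpha u)$. We have
\[
|Ku(\xi+z)-Ku(\xi)|\le\|a(\cdot+z)-a\|_{L^1}\|u\| .
\]
Thus $K$ maps $\cB$ into $C(\mathbb T^d)$, and it is compact by the Arzel\`a--Ascoli theorem. Since $Y$ is open and $a\ge c$ near the origin, the continuous function $\alpha$ is positive on $\overline Y$. So it is bounded away from zero there.

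Connectedness enters through the following observation.
\begin{equation}\label{liou}
\begin{array}{c}
\text{\sl Let $h(\xi)=p\cdot\xi+u(\xi)$ with $p\in\R^d$ and $u\in\cB$.}\\
\text{\sl If $Bh=0$ and $\langle|\delta h|^2\rangle=0$, then $h$ is constant on $Y^\sharp$.}
\end{array}
\end{equation}
Indeed, on $Y^\sharp$ the equation $Bh=0$ reads $\alpha u=Ku-\big((p\cdot z)a(z)\big)*\one_{Y^\sharp}$, so $h$ is continuous on $Y^\sharp$. The second assumption says that $\delta h=0$ almost everywhere for the measure $a(\xi-\eta)\,d\xi\,d\eta$ on the open set $Y^\sharp\times Y^\sharp$. Every pair in this set with $\xi-\eta\in\operatorname{supp}a$ lies in the support of the measure, so $h(\xi)=h(\eta)$ for such pairs. Now \eqref{conn} gives \eqref{liou}.

We claim that $P-B$ is invertible on $\cB$. It differs by a compact operator from multiplication by $\alpha\one_Y+\one_{\overline G}$, which is invertible. By the Fredholm alternative it suffices to prove injectivity. Note that $BP=0$, and that $PB=0$ by \eqref{sym}. If $(P-B)u=0$, then applying $P$ gives $Pu=0$, and so $Bu=0$. By \eqref{sym},
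\[
\langle|\delta u|^2\rangle=-2\big\langle\overline{u(\xi)}\,\delta u\big\rangle=-\frac2{|Y|}\int_Y\overline u\,Bu\,d\xi=0 .
\]
By \eqref{liou}, $u$ is constant on $Y$. Hence $u=Pu=0$, and the claim is proved.

Statement (i) now follows from the identity $(P-B)(u-Pu)=-Bu$.

For (ii), let $b(\xi)=\int a(\xi-\eta)\,\Lambda^0(\xi,\eta)(\eta-\xi)\,d\eta$. This function is real, bounded and periodic, and $Pb=0$ by \eqref{sym}. Define $\varphi$ by $(P-B)\varphi=b$. Applying $P$ gives $P\varphi=0$, and therefore $B\chi=b+B\varphi=0$.

For (iii), note that $\Theta p\cdot p=\frac12\langle(p\cdot\delta\chi)^2\rangle\ge0$. If this vanishes, then $p\cdot\chi$ is constant on $Y^\sharp$ by \eqref{liou}. But $p\cdot\chi(\xi+n)-p\cdot\chi(\xi)=p\cdot n$ for all $n\in\mathbb Z^d$, so $p=0$. \qed

\end{document}
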